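\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\WS}{\mathsf{WS}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Cardy Algebras and Sewing Constraints via Collars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traube proved that solutions of the open-closed sewing constraints in the
string-net spaces of a modular tensor category $\Cs$ correspond to
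$(\Cs|\Zs(\Cs))$-Cardy algebras. His proof verifies 32 relations and invokes
the theorem of Kong, Li and Runkel that these relations suffice. We prove both
directions of the correspondence without that theorem. Every correlator is
written as a closed correlator with collars attached. Closed correlators are
constructed by induction on the genus, and every open sewing reduces to one of
two identities on a pair of pants. The algebras need not be simple or
semisimple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

String-nets go back to the lattice models of Levin and Wen \cite{LW}. In
Kirillov's formulation \cite{Kir} they are graphs on a surface, colored by a
fusion category $\Cs$ and taken modulo the relations that hold in disks. For
modular $\Cs$ the resulting vector spaces serve as the conformal blocks of a
rational conformal field theory. A consistent system of correlators is a choice
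of one vector for each world sheet, compatible with homeomorphisms and sewing.

Such systems were constructed from special symmetric Frobenius algebras by means
of three-dimensional topological field theory \cite{FRS,FjFRS}. General solutions
are described by the Cardy algebras of \cite{Kon,KR}. This is a theorem of Kong,
Li and Runkel \cite{KLR}, whose main technical step reduces the sewing
constraints to 32 relations among twelve generating world sheets. The closed
sector is treated in \cite{FS} by means of the Lego-Teichm\"uller game, and with
string-nets by Schweigert and Yang \cite{SY}. Traube \cite{Tra} obtained the
open-closed correspondence for string-nets by checking the 32 relations. The
later constructions of Fuchs, Schweigert and Yang \cite{FSY} and of Woike
\cite{Woi} do without these relations, but they start from special Frobenius
algebras. They therefore do not reach all Cardy algebras, which for
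$\Cs=\mathsf{Vect}$ already include the non-semisimple open-closed topological
field theories.

We give a direct proof of Traube's two theorems, stated precisely as Theorems
\ref{main1} and \ref{main2}.

\begin{thmI}
The structure morphisms of a $(\Cs|\Zs(\Cs))$-Cardy algebra, placed on the
generating world sheets, extend uniquely to a solution of the sewing constraints.
\end{thmI}

\begin{thmII}
Every solution of the sewing constraints determines a $(\Cs|\Zs(\Cs))$-Cardy
algebra on the images of its propagators, unique up to isomorphism.
\end{thmII}

The point of the proof is that arbitrary decompositions of a world sheet never
have to be compared. Removing a collar of each boundary circle that is not a
closed state boundary leaves a closed world sheet, and this decomposition is
unique up to isotopy. We use it to \emph{define} the correlator. An open sewing
then turns one or two collars into a pair of pants, where it is handled by the
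Cardy condition or by multiplicativity of the bulk-boundary map. In the closed
sector we cut along a single nonseparating curve and use induction.

The ingredients have precedents. Separating off the open boundaries is the idea
behind the normal forms for open-closed topological field theory \cite{LP,MS}.
The induction imitates the proof of the Dehn-Lickorish theorem \cite{Lic,FM}.
The genus zero moves are those of \cite{SY}, the local computations in Lemmas
\ref{torus} and \ref{local} are versions of computations in \cite{Tra}, and the
use of retracts in Theorem II follows \cite{KLR,Tra}. All of these steps are
proved below. Our contribution is their assembly into an argument that needs no
presentation of the category of world sheets.

Sections \ref{s:cat} and \ref{s:cardy} fix the algebra, Section \ref{s:nets}
recalls string-nets, and Section \ref{s:ws} defines the blocks and the sewing
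constraints. The proofs are in Section \ref{s:main}.

\section{Categorical Background}\label{s:cat}

\subsection{The Center and the Induction Functor}
Let $\Cs$ be a strict, strictly pivotal modular tensor category over an
algebraically closed field of characteristic $0$. Its simple objects $U_i$ have
dimensions $d_i$, and $D^2=\sum_i d_i^2$. Diagrams are read upwards. We write
$\Zs=\Zs(\Cs)$ for the Drinfeld center, $\theta$ for its twist, and $W$ for its
simple objects, of dimensions $d_W$. The half braiding $c_{X,Y}$ of $X\in\Zs$ is
drawn with $X$ passing over $Y$.

We need the following facts from \cite[Section 2.4]{KR}. The forgetful functor
has a right adjoint $L(X)=\bigoplus_i X\ot U_i^*\ot U_i$. Its counit
$\rho\colon L(X)\to X$ is an epimorphism, and $g\mapsto\rho g$ is a bijection
$\Hom_\Zs(Y,L(X))\to\Hom_\Cs(Y,X)$. The functor $L$ is Frobenius monoidal, with
lax structure $\phi_0,\phi_2$ and colax structure $\psi_0,\psi_2$ satisfying
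\begin{equation}\label{Lfacts}
\rho\phi_0=\id,\qquad \rho\phi_2=\rho\ot\rho,\qquad
\phi_2\psi_2=\id,\qquad \psi_0\phi_0=D^2 .
\end{equation}
The pairing $\psi_0L(\mathrm{ev})\phi_2$ identifies $L(X^*)$ with $L(X)^*$. If
$(A,m,\eta,\Delta,\epsilon)$ is a symmetric Frobenius algebra in $\Cs$, then
$L(A)$ is one in $\Zs$, with structure morphisms $L(m)\phi_2$, $L(\eta)\phi_0$,
$\psi_2L(\Delta)$ and $\psi_0L(\epsilon)$.

\subsection{Frobenius Algebras}
Let $E$ be a symmetric Frobenius algebra. Write $\kappa=\epsilon m$ for its
pairing, $\Delta_n\colon E\to E^{\ot n}$ for the iterated coproduct, with
$\Delta_0=\epsilon$, and $\mu_n=\Delta_n\eta$. The pairing identifies $E$ with
its dual, so $E$-colored edges need no orientation. Under this identification
$\mu_n$ is the $n$-fold product followed by $\epsilon$. It is cyclically
invariant by symmetry. By associativity and the zigzag identity, contracting an
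edge between two distinct vertices $\mu_k$ and $\mu_l$ gives $\mu_{k+l-2}$. This
proves the
\begin{quote}
\emph{Tree rule.} An $E$-colored tree in a disk, with vertices $\mu_k$ and with
$n$ legs, evaluates to $\mu_n$.
\end{quote}
Rotating a coupon $f$ between two such algebras by $\pi$ gives its adjoint
$f^\dagger$, characterized by $\kappa(f^\dagger\ot\id)=\kappa(\id\ot f)$.
A commutative Frobenius algebra in $\Zs$ is symmetric exactly when its twist is
trivial, and it is then cocommutative \cite[Proposition 2.25]{FrFRS}.

\section{Cardy Algebras}\label{s:cardy}

\begin{defn}[{\cite[Definition 3.7]{KR}}]
A \emph{$(\Cs|\Zs(\Cs))$-Cardy algebra} $(B,A,\iota)$ consists of a commutative
symmetric Frobenius algebra $B$ in $\Zs$, a symmetric Frobenius algebra $A$ in
$\Cs$, and a morphism $\iota\colon B\to F:=L(A)$ in $\Zs$, subject to four
conditions.
\begin{enumerate}[label=\Roman*)]
\item \emph{Modularity.} For every simple $W\in\Zs$, with dual bases
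$b_a\colon W\to B$ and $b^a\colon B\to W$,
\[
\frac{d_W}{D^2}\,\Lambda_W=\sum_a b^a\,m\,(\id_B\ot b_a).
\]
Here $\Lambda_W=(\kappa\ot\id_W)(m\ot c_{W,B}c_{B,W})(\id_B\ot\mu_2\ot\id_W)$ is
a $B$-loop encircling $W$, with one $B$-leg attached.
\item $\iota$ is a homomorphism of unital algebras.
\item \emph{Center condition.} $m(\iota\ot\id_F)=m(\id_F\ot\iota)\,c_{B,F}$.
\item \emph{Cardy condition.} $\iota\iota^\dagger=P$, where
$P=m(m\ot\id_F)(c_{F,F}\ot\id_F)(\id_F\ot\mu_2)$.
\end{enumerate}
An isomorphism of Cardy algebras is a pair of Frobenius algebra isomorphisms
$f_{cl}\colon B\to B'$ and $f_{op}\colon A\to A'$ with
$\iota'f_{cl}=L(f_{op})\iota$.
\end{defn}

\section{String-Nets}\label{s:nets}

Consider a compact oriented surface with colored marked points on its boundary.
Its string-net space is spanned by embedded $\Cs$-colored graphs ending at these
points, modulo the graphical calculus in embedded disks \cite{Kir}.
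Homeomorphisms act on these spaces, and those isotopic to the identity act
trivially.

A strand colored by an object of $\Zs$ may pass over other strands. A
\emph{$\Zs$-diagram} has all its strands and coupons in $\Zs$; by naturality,
whatever lies beneath it can be isotoped freely. A \emph{projector circle} is a
simple closed curve colored by $\sum_i d_iD^{-2}U_i$ which passes under every
strand it meets. A small empty one has the value $1$.
\begin{quote}
\emph{Slide rule.} A strand next to a projector circle may be replaced by its
band sum with a parallel copy of the circle. The copy passes under the same
strands as the circle.
\end{quote}
To see this, fuse the strand with the circle by the completeness relation, carry
one of the two new vertices once around, and separate the strands again
\cite[Corollary 3.5]{Kir}.

If all marked points are colored by objects of $\Zs$, let $H(\Sigma)$ be the span
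of the nets having a projector circle along each boundary circle. These boundary
projectors are understood from now on. By the slide rule, a strand can be pulled
across a hole, passing under the legs that end there.

A \emph{star} in a connected planar surface is an embedded tree with one inner
vertex and one leg to each marked point, such that legs ending on the same
boundary circle run parallel.

\begin{lem}\label{planar}\leavevmode
\begin{enumerate}[label=\alph*)]
\item A projector circle can be removed if it bounds a planar subsurface
containing only a $\Zs$-diagram and projector circles along its other boundary
circles. In particular, beneath a $\Zs$-diagram on a planar surface, disjoint
interior projector circles can be inserted or removed at will.
\item Consider a star with a morphism of $\Zs$ at its center and one leg to each
hole. A half twist of two neighboring holes acts on this morphism by a braiding
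$c^{\pm1}$, and a Dehn twist around a hole acts by $\theta^{\pm1}$.
\item For $X,Y\in\Zs$ and $x\in\Hom_\Cs(X,Y)$, let $\bar x$ be the coupon $x$
encircled by a projector circle. Then $\bar x$ is a morphism of $\Zs$, and
$\tr(h\bar x)=\tr(hx)$ for all $h\in\Hom_\Zs(Y,X)$. On a cylinder, $x$ between two
projector circles equals $\bar x$ next to one.
\end{enumerate}
\end{lem}
\begin{proof}
a) Pull the circle across the holes and shrink it.

b) Pull the displaced leg back across the hole. This leaves one crossing with the
neighboring leg in the first case and one curl in the second.

c) A strand passing under $X$ slides across the circle to pass under $Y$, so
$\bar x$ lies in $\Zs$. For the trace, shrink the circle on the other side of the
sphere. For the last claim, slide one circle over the other.
\end{proof}

We quote the basic structure theorem for these spaces; see also \cite{SY,FSY}.

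\begin{theo}[{\cite[Sections 6 and 7]{Kir}}]\label{kir}\leavevmode
\begin{enumerate}[label=\alph*)]
\item Let $\Sigma$ be connected and planar, with colors $X_1,\dots,X_n\in\Zs$.
Placing a morphism at the center of a fixed star gives an isomorphism
$\Hom_\Zs(\one,X_1\ot\dots\ot X_n)\cong H(\Sigma)$.
\item Cut a surface with any boundary values along a simple closed curve, and
give the two new circles the colors $W,W^*$ and projectors. Gluing identifies the
sum over simple $W$ of the resulting spaces with the original space.
\item The category of colored circles and string-nets on cylinders has Karoubi
envelope $\Zs$, where $X\in\Zs$ corresponds to a point colored $X$ with its
projector. The morphisms between this object and a point colored $U\in\Cs$ without
projector are $\Hom_\Cs(X,U)$ and $\Hom_\Cs(U,X)$, inserted as coupons.
\end{enumerate}
\end{theo}

Here is a consequence. For each $U_i$ and $W$ choose bases $q_a\colon U_i\to W$
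and $p_a\colon W\to U_i$ in $\Cs$ with $p_aq_b=\delta_{ab}\id$. Then
$\overline{q_ap_b}=\delta_{ab}(d_i/d_W)\id_W$, by taking traces. Since $\Zs$ is
semisimple, part c) shows that a straight $U_i$-strand on a cylinder equals
\begin{equation}\label{complete}
\sum_W\frac{d_W}{d_i}\sum_a\;p_a\circ P_W\circ q_a ,
\end{equation}
where $P_W$ is a $W$-strand passing over a projector circle around the cylinder.

\section{World Sheets, Blocks and Sewing Constraints}\label{s:ws}

\subsection{World Sheets}
We describe the world sheets of \cite{FjFRS,KLR} by their quotient surfaces. A
\emph{world sheet} is a compact oriented surface whose boundary circles are of two
kinds. A circle is either a \emph{closed} state boundary, or it is \emph{free} and
consists of $n\ge0$ open state intervals and physical boundary. State boundaries
are parameterized and are incoming or outgoing. A world sheet is \emph{closed} if
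it has no free circles.

The morphisms of the category $\WS$ are composites of homeomorphisms preserving
these data and of \emph{sewings}. A sewing glues one outgoing state boundary to
one incoming state boundary of the same kind.

Every world sheet can be sewn from twelve generators. The disks
$O_{prop},O_m,O_\Delta,O_\eta,O_\epsilon$ have $(1,1)$, $(2,1)$, $(1,2)$, $(0,1)$,
$(1,0)$ incoming and outgoing intervals. The holed spheres
$C_{prop},C_m,C_\Delta,C_\eta,C_\epsilon$ have the same numbers of closed
boundaries. The annuli $I$ and $I^\dagger$ lead from a closed boundary to an
interval and from an interval to a closed boundary.

\subsection{Conformal Blocks}
Fix objects $B\in\Zs$ and $A\in\Cs$, and put $F=L(A)$. Mark one point on each state
boundary. Color it by $B$ on a closed boundary and by $F$ on an interval, taking
duals on incoming boundaries. This defines $H(\Sigma)$. A sewing acts by
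concatenating nets and adding projectors along the new boundary circles. Closed
sewings commute with all other sewings.

Traube's blocks $\Bl(\Sigma)$ \cite{Tra} are subspaces of $H(\Sigma)$. For
$f\in\Hom_\Cs(\one,X_1\ot\dots\ot X_n)$ put
\[
\zeta(f)=\psi_n\,L(f)\,\phi_0\in\Hom_\Zs(\one,L(X_1)\ot\dots\ot L(X_n)),
\]
where $\psi_n$ is the iterated colax structure. The map $\zeta$ is natural in the
$X_k$. It is injective, since \eqref{Lfacts} gives $\rho^{\ot n}\zeta(f)=f$ for
$n\geq1$ and $\zeta(f)=D^2f$ for $n=0$. For connected $\Sigma$ there are three
cases.
\begin{enumerate}[label=\Roman*)]
\item If $\Sigma$ is a disk with free boundary, $\Bl(\Sigma)$ is the space of nets
with $A$-colored legs, embedded in $H(\Sigma)$ by $\zeta$. Homeomorphisms and
sewings of two such disks act on the $A$-colored nets. All other sewings are
performed in $H$.
\item If $\Sigma$ is any other planar sheet with exactly one free circle,
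$\Bl(\Sigma)$ consists of the vectors whose contraction with every morphism of
$\Zs$ on the closed legs lies in the image of $\zeta$.
\item Otherwise $\Bl(\Sigma)=H(\Sigma)$.
\end{enumerate}
Disjoint unions are sent to tensor products.

\begin{defn}
A \emph{solution to the sewing constraints} is a family $v_\Sigma\in\Bl(\Sigma)$
such that
\begin{enumerate}[label=(S\arabic*)]
\item $h\,v_\Sigma=v_{\Sigma'}$ for every homeomorphism $h\colon\Sigma\to\Sigma'$;
\item $v_{\Sigma\sqcup\Sigma'}=v_\Sigma\ot v_{\Sigma'}$ and $v_\emptyset=1$;
\item $s\,v_\Sigma=v_{\Sigma'}$ for every sewing $s\colon\Sigma\to\Sigma'$.
\end{enumerate}
\end{defn}

These are the conditions for a monoidal natural transformation
$\one\Rightarrow\Bl$, written out on the morphisms that generate $\WS$. They imply
the 32 relations of \cite{KLR}.

One caveat concerns the blocks themselves. We have made explicit that projectors
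are added after every open sewing, as is needed to stay in $H$. The circles left
behind by several open sewings depend on their order, and we neither use nor claim
that the resulting maps agree on arbitrary vectors. On a solution they agree by
(S3). Section \ref{s:bare} proves the same theorems for the blocks without these
circles, which form a functor by construction.

\section{Construction and Classification of Correlators}\label{s:main}

\begin{theo}\label{main1}
Let $(B,A,\iota)$ be a Cardy algebra. There is a unique solution to the sewing
constraints with the values $\id,m,\Delta,\eta,\epsilon$ of $A$ on the open
generators, the corresponding morphisms of $B$ on the closed generators, and
$\iota,\iota^\dagger$ on $I,I^\dagger$.
\end{theo}

Uniqueness holds because the generators generate. For existence, identify $A$, $B$
and $F$ with their duals. This is compatible with $L$, since
$\kappa_F=\psi_0L(\kappa_A)\phi_2$. The spaces and sewing maps then no longer depend
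on which boundaries are incoming, and we drop that distinction. We solve
(S1)--(S3) in $H$, and check at the end that the solution lies in $\Bl$.

\subsection{Closed World Sheets}
For a simple closed curve $\gamma$ with a base point, let $\Sigma_\gamma$ be
$\Sigma$ cut along $\gamma$, and let $s_\gamma$ be the sewing that undoes the cut.
The first two lemmas apply to any commutative symmetric Frobenius algebra $B$ in
$\Zs$.

\begin{lem}\label{sphere}
On a closed world sheet $\Sigma$ that is a sphere with $k$ holes, let $v_\Sigma$ be
a $B$-colored star with center $\mu_k$. It is independent of the star, and
$v_\Sigma=s_\gamma v_{\Sigma_\gamma}$ for every $\gamma$.
\end{lem}
\begin{proof}
Homeomorphisms preserving the set of marked points act transitively on stars. Up to
isotopy they are generated by half twists of neighboring holes and Dehn twists
around holes \cite[Chapter 9]{FM}. These fix the net by Lemma \ref{planar}b),
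because $B$ is cocommutative and $\theta_B=\id$. Sewing two stars gives a tree. The
projector circles at the seam disappear by Lemma \ref{planar}a), and the tree rule
applies.
\end{proof}

\begin{lem}\label{torus}
Let $T$ be a torus with one closed boundary, and let the curves $\alpha,\beta$ cross
exactly once. Then $s_\alpha v_{T_\alpha}=s_\beta v_{T_\beta}$ if and only if $B$ is
modular.
\end{lem}
\begin{proof}
Draw $T$ as a square with opposite sides identified, with $\alpha$ horizontal,
$\beta$ vertical and the hole at the lower left. For $f\colon B\ot X\to X$ in $\Zs$,
let $\langle X,f\rangle$ be the following net: an $X$-loop along $\beta$ passes over
a projector circle along $\alpha$, and is joined to the hole at a coupon $f$. By
Theorem \ref{kir}a),b), a sum $\sum_W\langle W,f_W\rangle$ determines the $f_W$.

We have $s_\alpha v_{T_\alpha}=\langle B,m\rangle$. Insert
$\id_B=\sum_{W,a}b_ab^a$ into the loop and carry $b_a$ around $\beta$. This gives
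\[
s_\alpha v_{T_\alpha}=\sum_W\Big\langle W,\ \sum_a b^a m(\id\ot b_a)\Big\rangle .
\]
The net $s_\beta v_{T_\beta}$ is the first picture below. Orange lines are colored
by $B$, dashed lines are projector circles, and the projector around the hole is
omitted.
\begin{center}
\begin{tikzpicture}[scale=2.1,
  ov/.style={preaction={draw=white,line width=4pt}},
  bb/.style={orange,thick}]
\foreach \x in {0,2,3.4}{
  \draw[gray] (\x,0) rectangle (\x+1,1);
  \draw[fill=gray!30] (\x+0.2,0.2) circle (0.06);}
\draw[dashed] (0.55,0)--(0.55,1);
\draw[bb,ov] (0.3,0.5)--(0.8,0.5);
\draw[bb] (0,0.5)--(1,0.5) (0.2,0.26)--(0.2,0.5);
\node at (1.5,0.5) {$=\ \displaystyle\sum_W\frac{d_W}{D^2}$};
\draw[dashed] (2,0.88)--(3,0.88);
\draw[thick,ov] (2.55,0.02)--(2.55,0.98);
\draw[bb,ov] (2.3,0.5)--(2.8,0.5);
\draw[bb] (2,0.5)--(3,0.5) (2.2,0.26)--(2.2,0.5);
\node at (2.68,0.2) {\scriptsize $W$};
\node at (3.2,0.5) {$\leadsto$};
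\draw[dashed] (3.4,0.88)--(4.4,0.88);
\draw[bb] (3.5,0.5)--(3.5,0.74)--(4.3,0.74)--(4.3,0.5);
\draw[thick,ov] (3.95,0.02)--(3.95,0.98);
\draw[bb,ov] (3.7,0.5)--(4.2,0.5);
\draw[bb] (3.5,0.5)--(4.3,0.5) (3.6,0.26)--(3.6,0.5);
\node at (4.08,0.2) {\scriptsize $W$};
\end{tikzpicture}
\end{center}
Apply \eqref{complete} to the vertical strand $\sum_i d_iD^{-2}U_i$ in an annulus
around $\alpha$. Carry $p_a$ around $\beta$, under the $B$-loop, until it meets
$q_a$. Since $\sum_{i,a}q_ap_a=\id_W$, we obtain the second picture. Now slide the
$B$-loop over the projector circle above it. It becomes a contractible loop passing
once over and once under $W$, as in the third picture. Therefore
\[
s_\beta v_{T_\beta}=\sum_W\Big\langle W,\ \frac{d_W}{D^2}\Lambda_W\Big\rangle ,
\]
and comparing the two sums proves the lemma.
\end{proof}

The next lemma is classical \cite{Lic,FM}. We include its short proof.

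\begin{lem}\label{curves}
Up to isotopy, any two nonseparating curves $\alpha,\beta$ on a connected oriented
surface are joined by a sequence of such curves in which consecutive ones cross
exactly once.
\end{lem}
\begin{proof}
Let $\alpha$ and $\beta$ cross $n$ times. There is nothing to prove for $n=1$. If
$n=0$, cut along both curves. The result is connected, or it has two components,
each containing one side of $\alpha$ and one side of $\beta$. In either case two
disjoint arcs join the two sides of $\alpha$ to the two sides of $\beta$. They close
up to a curve crossing each of $\alpha,\beta$ once.

If $n\ge2$, take an arc of $\beta$ between consecutive crossings, and close it up
with either of the two arcs into which its endpoints divide $\alpha$. Modulo $2$ and
modulo the boundary, the homology classes of the two resulting curves add up to
$[\alpha]\neq0$. So one of them is nonseparating. It can be perturbed to cross
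$\alpha$ at most once, and it can be perturbed to cross $\beta$ at most $n-1$ times.
Induction on $n$ finishes the proof.
\end{proof}

\begin{prop}\label{closed}
If $B$ is modular, the vectors of Lemma \ref{sphere} extend to a solution of
(S1)--(S3) on all closed world sheets.
\end{prop}
\begin{proof}
On disconnected sheets we define $v$ by (S2). On connected sheets we construct it by
induction on the genus, so that (S1) holds and $v_\Sigma=s_\gamma v_{\Sigma_\gamma}$
for every $\gamma$. Genus zero is Lemma \ref{sphere}.

Let $\Sigma$ have genus $g\ge1$. For nonseparating $\alpha$ the sheet $\Sigma_\alpha$
has genus $g-1$, and we put $v^\alpha=s_\alpha v_{\Sigma_\alpha}$. By induction
$hv^\alpha=v^{h(\alpha)}$ for every homeomorphism $h$. In particular, $v^\alpha$
depends only on the isotopy class of $\alpha$, and not on the base point.

If $\alpha$ and $\beta$ cross once, a neighborhood of their union is a one-holed torus
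$T$. Let $\delta$ be its boundary and $R$ its complement. The induction hypothesis,
applied to $\delta$ in $\Sigma_\alpha$ and in $\Sigma_\beta$, and Lemma \ref{torus}
give
\[
v^\alpha=s_\delta(s_\alpha v_{T_\alpha}\ot v_R)
        =s_\delta(s_\beta v_{T_\beta}\ot v_R)=v^\beta .
\]
By Lemma \ref{curves}, $v_\Sigma:=v^\alpha$ is independent of $\alpha$. It thus
satisfies (S1), and (S3) along nonseparating curves.

If $\gamma$ separates, one of its sides has positive genus. Choose a nonseparating
curve $\alpha$ in that side. Then
\[
s_\gamma v_{\Sigma_\gamma}=s_\gamma s_\alpha v_{\Sigma_{\gamma,\alpha}}
=s_\alpha v_{\Sigma_\alpha}=v_\Sigma ,
\]
by the definition of $v$ on that side and the induction hypothesis for
$\Sigma_\alpha$.
\end{proof}

\subsection{Open-Closed World Sheets}
We first read conditions III) and IV) as identities between nets.

\begin{lem}\label{local}
Let $B$ and $F$ be symmetric Frobenius algebras in $\Zs$, and let
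$\iota\colon B\to F$ be any morphism of $\Zs$.
\begin{enumerate}[label=\alph*)]
\item Let an $F$-strand run through a disk with a hole, and attach the $B$-leg of the
hole to it by $\iota$ and $m$. The nets in which the strand passes to the right and to
the left of the hole are equal if and only if the center condition holds.
\item Let $Q$ be the net on an annulus obtained from the $F$-colored star $\mu_4$ by
sewing two opposite legs. It equals a $B$-strand across the annulus with $\iota$ at
both ends if and only if the Cardy condition holds.
\end{enumerate}
\end{lem}
\begin{proof}
a) The first net is $m(\iota\ot\id)$. In the second, pull the strand across the hole,
under the $B$-leg. This gives $m(\id\ot\iota)c_{B,F}$.

b) View $\mu_4$ as $m(m\ot\id)$. Its middle input comes from the hole, and the other
two inputs are joined by a strand around the hole. Pulling this strand across the hole
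gives $P$. The other net is $\iota\iota^\dagger$.

In both cases Theorem \ref{kir}a) concludes the proof.
\end{proof}

The \emph{collar} $K_n$ is the annulus with one closed boundary and one free circle
carrying $n$ intervals. Its \emph{collar net} is an $F$-colored star with center
$\mu_{n+1}$ and with $\iota$ inserted on the leg from the closed boundary. As a
morphism it is
\[
w_n=\Delta_n\,\iota\colon B\to F^{\ot n}.
\]

\begin{lem}\label{collar}
The collar net does not depend on the star.
\end{lem}
\begin{proof}
For $n=0$ the star is unique up to isotopy. Otherwise the $F$-legs divide the collar
into $n$ sectors. Up to isotopy and Dehn twists around the hole, the star is determined
by the sector containing the hole. The Dehn twists act trivially because
$\theta_B=\id$. To change the sector, use the tree rule to move the attaching point of
the $B$-leg onto a neighboring $F$-leg. Move the hole across that leg by Lemma
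\ref{local}a), and contract the tree again.
\end{proof}

Now let $\Sigma$ be any world sheet. Removing a collar of each free circle leaves a
closed world sheet $\Sigma^\circ$. We define
\begin{equation}\label{formula}
v_\Sigma=\big(v_{\Sigma^\circ}\text{ sewn to the collar nets of all free circles}\big).
\end{equation}
Collars are unique up to isotopy. So Proposition \ref{closed} and Lemma \ref{collar}
show that $v_\Sigma$ is well defined and satisfies (S1) and (S2).

\begin{lem}\label{pants}
Let $\Pi$ arise by sewing an interval of one collar to an interval of another collar, or
by sewing two intervals of the same collar. Then the sewn collar nets equal $v_\Pi$.
\end{lem}
\begin{proof}
In both cases $\Pi$ is a pair of pants, so Lemma \ref{planar}a) lets us insert and remove
interior projector circles. By Lemma \ref{collar} we are free to choose the stars.

\emph{Two collars $K_p$ and $K_q$.} Here $\Pi$ has two closed boundaries and one free
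circle. Place each $B$-leg next to the leg being sewn, so that both end up on the same
side of the sewn edge. The sewn net is a tree, and by the tree rule and condition II) it
equals
\[
\Delta_{p+q-2}\,m\,(\iota\ot\iota)=w_{p+q-2}\,m .
\]
This is $v_\Pi$.

\emph{One collar.} Here $\Pi$ has one closed boundary and two free circles, with $p$ and
$q$ intervals, say. Place the $B$-leg next to one of the legs being sewn, on the side of
the $p$ intervals. By the tree rule, replace the center by a vertex $\mu_4$ that has the
two sewn legs opposite each other. Its third leg leads to $\Delta_q$. Its fourth leg is
multiplied with the leg carrying $\iota$ and then leads to $\Delta_p$.

After sewing, an annulus around the resulting cycle contains the net $Q$. By Lemma
\ref{local}b) we replace it by a $B$-strand with $\iota$ at both ends. At one end we now
have $\Delta_q\iota=w_q$, and at the other $\Delta_p\,m(\iota\ot\iota)=w_p\,m$. So the net
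is a three-legged $B$-star, two of whose legs end in collar nets. This is $v_\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
A closed sewing takes place in $\Sigma^\circ$, so it satisfies (S3) by Proposition
\ref{closed}. An open sewing $s\colon\Sigma\to\Sigma'$ turns one or two collars into a pair
of pants $\Pi$, and commutes with the closed sewings in \eqref{formula}. By Lemma
\ref{pants}, $s\,v_\Sigma$ is therefore sewn from $v_{\Sigma^\circ}$, $v_{\Pi^\circ}$ and
the collar nets of $\Sigma'$. Since $\Sigma^\circ\cup\Pi^\circ=(\Sigma')^\circ$,
Proposition \ref{closed} gives $s\,v_\Sigma=v_{\Sigma'}$.

It remains to pass from $H$ to $\Bl$. On a disk with $n$ intervals, formula
\eqref{formula} gives
\[
w_n\eta_B=\mu_n^F=\zeta(\mu_n^A).
\]
The nets $\mu_n^A$ are compatible with homeomorphisms and sewings of disks by the tree
rule. On a sheet of type II), contracting the closed legs gives $w_nb$ for some
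$b\colon\one\to B$. By adjunction $\iota b=L(a)\phi_0$ for some $a\colon\one\to A$, so
$w_nb=\zeta(\Delta_na)$. Thus $v_\Sigma\in\Bl(\Sigma)$ in all cases, and the values on the
generators are the stated ones.
\end{proof}

\subsection{Recovering the Cardy Algebra}

\begin{theo}\label{main2}
Let $\hat v$ be a solution to the sewing constraints with arbitrary colors $\hat B\in\Zs$
and $\hat A\in\Cs$. Its values on $C_{prop}$ and $O_{prop}$ are idempotents. On their images
$B$ and $A$, the values on the other generators define a Cardy algebra $(B,A,\iota)$, which
is unique up to isomorphism.
\end{theo}
\begin{proof}
\emph{Retracts.} Call the two propagators $p_{cl}$ and $p_{op}$. Sewing a cylinder or a
strip to a state boundary does not change a world sheet up to homeomorphism. Hence both are
idempotent, and each $\hat v_\Sigma$ absorbs $p_{cl}$, $p_{op}$ or $L(p_{op})$, as
appropriate, on each leg. Split each idempotent as $p=er$ with $re=\id$. Compose all outgoing
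legs with $r$ and all incoming legs with $e$, using $L(r)$ and $L(e)$ on legs colored by
$L(\hat A)$. At a seam this inserts $er=p$, which is absorbed. Since $\zeta$ is natural, we
obtain a solution $v$ with colors $B,A$ whose propagators are identities.

\emph{Frobenius algebras.} Read off $m,\eta,\Delta,\epsilon$ for $A$ and $B$ from the
generators, using Theorem \ref{kir}a) for $B$. Sewing two generators along one boundary
composes the morphisms; in the closed case this is Lemma \ref{planar}a). The two sides of each
associativity, unit, coassociativity, counit and Frobenius law thus come from two disks, or
from two holed spheres. A homeomorphism matches their stars, so the laws follow from (S1).

The half turn of the disk with two incoming intervals shows that $A$ is symmetric. By Lemma
\ref{planar}b), the half twist of $C_m$ shows that $B$ is commutative, and the Dehn twist of
$C_{prop}$ shows that $\theta_B=\id$. Hence $B$ is symmetric.

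Strips and cylinders with two incoming ends carry $\kappa$, and those with two outgoing ends
carry $\mu_2$. Sewing them on reverses the direction of a state boundary, so we may again
forget directions. By the tree rule, $v$ is the star $\mu_n$ on all disks and holed spheres.
When a disk is sewn in $H$, it enters as $\zeta(\mu^A_n)=\mu_n^F$.

\emph{The four conditions.} Put $\iota=v_I$. Reversing both directions gives
$v_{I^\dagger}=\iota^\dagger$. Each condition now compares two ways of sewing one world sheet.
\begin{enumerate}[label=\Roman*)]
\item Cut the one-holed torus along $\alpha$ or along $\beta$, and apply Lemma \ref{torus}.
\item Sewing $C_\eta$ to $I$ gives $O_\eta$, so $\iota\eta=\eta$. Sewing $C_m$ to $I$ gives the
same sheet as sewing two copies of $I$ to $O_m$, so $\iota m=m(\iota\ot\iota)$.
\item Sew $I$ to the left or to the right input of $O_m$, and apply Lemma \ref{local}a).
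\item Sewing $I^\dagger$ to $I$ along the closed boundary gives the same annulus as sewing two
opposite intervals of a disk with four intervals. Apply Lemma \ref{local}b).
\end{enumerate}

\emph{Uniqueness.} For a second splitting $p=e'r'$, the morphisms $r'e$ are invertible with
inverses $re'$. They intertwine all structure morphisms, because $\hat v$ absorbs $p$. So they
form an isomorphism of Cardy algebras.
\end{proof}

By the uniqueness in Theorem \ref{main1}, $v$ is the solution attached to $(B,A,\iota)$. Hence
the two constructions are mutually inverse on solutions with identity propagators.

\subsection{Blocks without Projectors on Free Circles}\label{s:bare}
This subsection is not needed for Theorems I and II. Define $\Bl^0(\Sigma)$ by coloring all
intervals with $A$ and placing projectors only along closed boundaries. Sewing is then plain
concatenation, so $\Bl^0$ is a symmetric monoidal functor on $\WS$.

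\begin{prop}
Theorems \ref{main1} and \ref{main2} hold for $\Bl^0$, if in the correlators $\iota$ is replaced
by $j=\rho\iota\colon B\to A$ and $(\epsilon_B,\Delta_B)$ by $(D^{-2}\epsilon_B,D^2\Delta_B)$.
\end{prop}
\begin{proof}
The rescaling does not change $\Lambda_W$, so Proposition \ref{closed} still applies. Run the
remaining arguments with $(A,j)$ in place of $(F,\iota)$. The projector circles to be inserted in
Lemma \ref{pants} now lie in $\Pi^\circ$, beneath $B$-strands only, so Lemma \ref{planar}a) still
applies. By Theorem \ref{kir}, nets on a disk with $k$ closed holes and $n$ intervals are given by
$\Hom_\Cs(B^{\ot k},A^{\ot n})$. It therefore suffices to show that conditions II), III) and IV)
are equivalent, respectively, to $j$ being an algebra map and to the two identities of nets in
Lemma \ref{local} for $(A,j)$.

For II) and III), compose with $\rho$. It is an epimorphism and an algebra map, and a morphism of
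$\Zs$ into $F$ is determined by its composite with $\rho$.

For IV), Theorem \ref{kir}c) shows that a net on the annulus is determined by its action on the
spaces $\Hom_\Cs(W,A)$. Write their elements as $\rho g$ with $g\in\Hom_\Zs(W,F)$. From
\eqref{Lfacts} we get
\[
(\rho\ot\rho)\mu_2^F=\mu_2^A,\qquad
\epsilon_F\,y=D^2\epsilon_A\,\rho y\quad\text{for }y\in\Hom_\Zs(\one,F).
\]
Pulling the loop of $Q$ across the hole and using the first identity, we see that $Q$ sends
$\rho g$ to
\[
m(m\ot\id)(\id\ot\rho g\ot\id)(c_{W,A}\ot\id)(\id_W\ot\mu_2^A)=\rho Pg .
\]
The other net sends $\rho g$ to $j\bar x$. Here $x=j^\dagger\rho g$, and the adjoint is taken for
the rescaled pairing $D^{-2}\kappa_B$. For every $u\in\Hom_\Zs(\one,W\ot B)$, the second identity
gives
\[
\kappa_B(\iota^\dagger g\ot\id)u=\kappa_F(g\ot\iota)u
=D^2\kappa_A(\rho g\ot j)u=\kappa_B(x\ot\id)u .
\]
By Lemma \ref{planar}c) this means $\bar x=\iota^\dagger g$. So the other net sends $\rho g$ to
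$\rho\iota\iota^\dagger g$, and the two nets agree exactly when $P=\iota\iota^\dagger$.
\end{proof}

\section{Conclusion}
Each axiom of a Cardy algebra has one job in the construction. Modularity makes closed correlators
independent of the curve along which we cut. The center condition makes the collar net well
defined. Multiplicativity of $\iota$ lets two free circles merge, and together with the Cardy
condition it lets one free circle split. The topological part of the argument, namely Lemma
\ref{curves}, the induction and the collar decomposition, makes no use of semisimplicity. It may
therefore also be useful for non-semisimple $\Cs$, where the local computations would have to be
redone.

\end{document}
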